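\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\nukc}{\textsf{NU$k$C}\xspace}
\newcommand{\rob}{\textsf{Robust $2$-NU$k$C}\xspace}
\newcommand{\HS}{\textsf{HS}\xspace}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\chld}{\mathsf{Child}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\sm}{\mathsf{sm}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Dilations for Robust $k$-Center with Two Types of Radii}
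\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In robust $k$-center with two types of radii, a given number of points of a metric space must be covered by $k_1$ large and $k_2$ small balls, dilated as little as possible. Chakrabarty and Negahbani [IPCO 2021] gave a $10$-approximation. We give a deterministic algorithm that dilates the large balls by $3$ and the small balls by $2$, and we show that neither number can be lowered while keeping the other, unless SAT has randomized subexponential-time algorithms. Under the same assumption, no common dilation below $(1+\sqrt{17})/2\approx 2.56$ is achievable. In particular, the factor $2$ known for $k$-center with outliers does not extend to two radii.
\end{abstract}

\section{Introduction}\label{sec:intro}

The non-uniform $k$-center (\nukc) problem of Chakrabarty, Goyal, and Krishnaswamy~\cite{CGK20} supplies a metric space together with a stock of balls: $k_i$ balls of radius $r_i$, for $r_1>\dots>r_t$. The task is to place the balls so that, once every radius is multiplied by a dilation factor, they cover the space. The dilation is to be minimized. The radii may stand for the speeds of the vehicles in a fleet, or for the sizes of the clusters expected in a data set. In the \emph{robust} version a prescribed number of points may be left out.

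With one radius, the best possible approximation factor is $2$, with or without outliers~\cite{HN79,HS85,CGK20,HPST17}. The next robust case, \rob, has a large radius $r_1$ and a small radius $r_2$. Chakrabarty and Negahbani~\cite{CN21} gave a $10$-approximation for it. We know of no published lower bound above $2$, for this problem or for any constant number of radii, so a $2$-approximation would be the natural goal. We show that this goal cannot be reached, and we identify a guarantee that is optimal.

To state it, we record the two dilations separately. An \emph{$(\alpha_1,\alpha_2)$-approximation} is a polynomial time algorithm that respects all budgets and uses the radii $\alpha_1\rho r_1$ and $\alpha_2\rho r_2$, where $\rho$ is the optimal dilation. In these terms the known guarantee is $(10,2)$; see~\cite[Section~3]{JRSS22}.

\begin{theorem}\label{thm:main}
There is a deterministic $(3,2)$-approximation for \rob.
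\end{theorem}

Our lower bound assumes the following, which is a consequence of the randomized exponential time hypothesis.
\begin{equation}\label{eq:hyp}
\text{For some $\eps>0$, SAT formulas of size $N$ cannot be decided in randomized time $2^{O(N^\eps)}$.}\tag{H}
\end{equation}

\begin{theorem}\label{thm:hard}
Assume \eqref{eq:hyp}. Let $\gamma\in[\frac12,1)$ be rational, and let $\alpha_1<1+2\gamma$ and $\alpha_2<2/\gamma$. Then \rob has no $(\alpha_1,\alpha_2)$-approximation, even on instances with $r_2=\gamma r_1$.
\end{theorem}

\begin{corollary}\label{cor:hard}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:main} is optimal in each coordinate: for every $\eps>0$, there is neither a $(3-\eps,2)$-approximation nor a $(3,2-\eps)$-approximation.
\item[(b)] Neither \rob nor \nukc with three radii has an $\alpha$-approximation with $\alpha<(1+\sqrt{17})/2$.
\item[(c)] For rational $\gamma$ with $(\sqrt{17}-1)/4\le\gamma<1$, the best approximation factor for \rob on instances with $r_2=\gamma r_1$ is exactly $2/\gamma$.
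\end{enumerate}
\end{corollary}

If both radii are allowed the same dilation, these results place the best factor between $2.56$ and $3$. We do not close that gap; Section~\ref{sec:discussion} says what is missing.

\medskip\noindent
{\bf\em Our Approach.}
A dilated large ball can be useful in two ways. With radius $2r_1$ and center $v$, it contains every large ball that contains $v$. With radius $r_1+2r_2$ and center $c$, it contains every small ball that meets $B(c,r_1)$. Radius $3r_1$ achieves both at once, and this is the only geometry our algorithm needs. The lower bound shows that an algorithm limited to the first use cannot succeed.

Like~\cite{CN21}, the algorithm distinguishes whether the natural LP relaxation stays feasible with two fewer large balls. If it does, we round the LP by opening large balls one at a time, and we pay for each by replacing fractional large balls with small balls and outliers. If it does not, we use the certificate of infeasibility. After a constant number of guesses, its weights single out a family of large balls on which intersection is an equivalence relation, and this family contains the rest of an optimal solution. Such instances yield to dynamic programming.

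The lower bound combines two hard instances built from the same formula. Khot's quasi-random PCP~\cite{Kho06} makes it hard to decide where the large balls should go in order to save many small ones. Hypergraph vertex cover~\cite{DGKR05} prevents the dilated small balls, which are numerous, from doing the work of the large ones.

\medskip\noindent
{\bf\em Related Work.}
The paper~\cite{CGK20} gave a $(1+\sqrt5)$-approximation for two radii without outliers, ruled out constant factors for an unbounded number of radii, and conjectured a constant factor for every fixed number. Jia, Rohwedder, Sheth, and Svensson~\cite{JRSS22} simplified the $10$-approximation and derived a $22$-approximation for three radii. Inamdar and Varadarajan~\cite{IV22} handled four radii. As reported in~\cite{BP26}, Inamdar, Lochet, and Panolan~\cite{ILP26} have now proved the conjecture; we have not seen their constants. Factor $2$ is possible in time exponential in the number of balls~\cite{BFM24}. Blauth and Pr\"u\ss ner~\cite{BP26} obtain dilation $2+\eps$ in polynomial time when the budgets may be exceeded by a constant factor.

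Several of our tools come from earlier work. Tripling a ball to absorb its neighbors is the idea of Charikar, Khuller, Mount, and Narasimhan~\cite{CKMN01}. Guessing a few balls of maximum ``gain'', so that a dynamic program applies afterwards, is due to Jia, Sheth, and Svensson~\cite{JSS20} for colorful $k$-center. Dual weights also steer the enumeration in~\cite{BP26}. Our rounding uses a form of the linear grouping of Fernandez de la Vega and Lueker~\cite{FL81}. Section~\ref{sec:sep} adapts the round-or-cut arguments of~\cite{CN21,JRSS22}, with Novikoff's perceptron bound~\cite{Nov62} in place of the ellipsoid method.

\section{Detailed Description of Our Approach}\label{sec:prelims}

Throughout, $(X,d)$ is a metric space on $n$ points and $B(u,r)=\{v\in X:d(u,v)\le r\}$. For $S\subseteq X$ we put $B(S,r)=\bigcup_{u\in S}B(u,r)$, and $f(S)=\sum_{u\in S}f_u$ for a vector $f$. We write $t^+=\max\{t,0\}$.

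\begin{definition}[\rob]
An instance consists of $(X,d)$, radii $r_1>r_2\ge0$, and integers $k_1,k_2,m\in\{0,\dots,n\}$. An \emph{$(\alpha_1,\alpha_2)$-solution} is a pair $S_1,S_2\subseteq X$ with $|S_i|\le k_i$ and $|B(S_1,\alpha_1r_1)\cup B(S_2,\alpha_2r_2)|\ge m$. The objective is the least $\rho\geq 1$ for which a $(\rho,\rho)$-solution exists. The instance is \emph{feasible} if it has a $(1,1)$-solution.
\end{definition}

The optimal $\rho$ is $1$ or has the form $d(u,v)/r_i$. By trying these values in increasing order and rescaling, it suffices to find a $(3,2)$-solution of a feasible instance.

Let $z=n-m$ be the number of permitted outliers. We will open some large balls and continue with the remaining points $U\subseteq X$ and the remaining number $k$ of large balls. Centers may always be chosen anywhere in $X$. A \emph{cover of $(U,k)$} is a pair $S_1,S_2\subseteq X$ with $|S_1|\le k$ and $|S_2|\le k_2$ such that $B(S_1,3r_1)\cup B(S_2,2r_2)$ misses at most $z$ points of $U$. Our goal is a cover of $(X,k_1)$.

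We write $B_U(c)=B(c,r_1)\cap U$. Two centers $c,c'$ \emph{overlap} if $B_U(c)\cap B_U(c')\ne\emptyset$, and $N_U(c)$ is the set of centers that overlap $c$. The triangle inequality gives the following.

\begin{fact}\label{fact:absorb}
A ball of radius $r_1$ or $r_2$ that meets $B(c,r_1)$ is contained in $B(c,3r_1)$.
\end{fact}

\noindent
{\bf\em The Linear Program.}
The system $\LP(U,k)$ has nonnegative variables $x,x'\in\R^X$ for the large and the small balls, and $o\in\R^U$ for the outliers. With $\cov_1(v)=x(B(v,r_1))$ and $\cov_2(v)=x'(B(v,r_2))$, its constraints are
\[
\cov_1(v)+\cov_2(v)+o_v\ge1\quad\forall v\in U,\qquad x(X)\le k,\qquad x'(X)\le k_2,\qquad o(U)\le z.
\]
We allow $k$ to be negative, in which case the system is infeasible.

\medskip\noindent
{\bf\em Hochbaum--Shmoys Clustering.}
Given priorities $\pi\in\R^U$, the routine $\HS(U,\pi)$, after~\cite{HS85}, repeatedly takes an unassigned point $v\in U$ of highest priority and makes it a \emph{representative}. It assigns to $v$ the set $\chld(v)$ of all unassigned points of $U$ within distance $2r_2$. Let $L$ be the set of representatives. Put $\w_v=|\chld(v)|$ for $v\in L$, and $\w_v=0$ for $v\in U\setminus L$.

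\begin{fact}\label{fact:HS}
(a) The sets $\chld(v)\subseteq B(v,2r_2)$ partition $U$. (b) A ball of radius $r_2$ contains at most one representative. (c) $\sum_{v\in L}\w_v\pi_v\ge\pi(U)$.
\end{fact}

Part (b) holds because representatives are more than $2r_2$ apart, and part (c) because $v$ has the highest priority in $\chld(v)$.

\begin{lemma}[\cite{CGK20,HPST17}]\label{lem:one}
If $\LP(U,0)$ is feasible, a cover of $(U,0)$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Take a solution and run \HS with $\pi_v=\min\{1,\cov_2(v)\}\ge1-o_v$. Fact~\ref{fact:HS} gives $\pi(L)\le k_2$ and $\sum_{v\in L}\w_v\pi_v\ge|U|-z$. Since $\pi\in[0,1]^U$, the $k_2$ heaviest representatives (or all of them, if there are fewer) have weight at least $|U|-z$. Open small balls at them.
\end{proof}

\subsection{The Earlier Approach and its Shortcomings}

The algorithms of~\cite{CN21,JRSS22} begin with \HS and then let the large balls serve the representatives. Every large ball must afterwards be enlarged by $2r_2$ to reach the children. This comes on top of the dilation spent on the representatives, which is considerable: to make the candidate centers well separated, they are clustered at a multiple of $r_1$ and the optimal balls are moved to them.

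With a total allowance of $3r_1$ and $r_2$ close to $r_1$, we can afford the extra $2r_2$ only if the large balls serve the representatives with no dilation at all. So we must either postpone \HS until the large balls have been chosen, or reach a separated instance without moving the optimal balls.

\subsection{Our Idea}

We use both options, one for each case of the algorithm. The second leads to the following instances.

\begin{definition}[Separated instance]
A \emph{separated instance} is a pair $(U,k)$ together with disjoint sets of centers, called \emph{classes}, such that centers from different classes do not overlap. A set $S_1$ is a \emph{transversal} if it consists of at most $k$ centers, all belonging to classes and no two to the same class. The instance is \emph{feasible} if, for some transversal $S_1$ and some $S_2\subseteq X$ with $|S_2|\le k_2$, the set $B(S_1,r_1)\cup B(S_2,r_2)$ misses at most $z$ points of $U$.
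\end{definition}

\begin{theorem}\label{thm:sep}
There is a polynomial time algorithm that, given a separated instance, either returns a cover of $(U,k)$ or correctly reports that the instance is infeasible.
\end{theorem}

The first option works whenever the LP has two large balls to spare.

\begin{theorem}\label{thm:round}
Let $k$ be an integer. If $\LP(U,k-2)$ is feasible, a cover of $(U,k)$ can be found in polynomial time.
\end{theorem}

It remains to connect the two. If $\LP(U,k-2)$ is infeasible, duality assigns weights to the points and prices to the three resources, with a large ball priced at $1$. At these prices a feasible solution wastes less than $2$ in total. So nearly all of its large balls have weight close to $1$. Suppose also that we have already opened the few centers whose tripled balls would save the most resources. Then every large ball that overlaps an optimal one lies inside it up to a small weight. These two properties can be tested without knowing the optimum, and overlap is transitive among the balls that have both.

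\subsection{Discussion}\label{sec:discussion}

The main open question is the best common dilation. Theorem~\ref{thm:hard} gives $\min\{1+2\gamma,2/\gamma\}$ as a lower bound, and the construction stops at both terms for a reason. From $2/\gamma$ on, a small ball can imitate a doubled large ball, and the problem is easy. From $1+2\gamma$ on, a large ball can absorb the small balls it meets, which defeats our reduction. An algorithm with factor below $3$ would have to handle ratios such as $\gamma=0.6$. There a large ball can be used in either of the two ways described in Section~\ref{sec:intro}, but not in both at once, and we do not know how to choose between them.

We have not optimized the running time, which includes a factor $n^{23}$ for guessing. The hypothesis \eqref{eq:hyp} is needed only for Theorem~\ref{thm:khot}. If the gap problem stated there is NP-hard for some choice of its constants, our reduction proves Theorem~\ref{thm:hard} under $\mathrm{P}\ne\mathrm{NP}$.

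\section{Approximating Separated Instances}\label{sec:sep}

This section proves Theorem~\ref{thm:sep}. Let $m'=|U|-z$. For an output $(L,\w)$ of \HS, the \emph{contracted problem} is to choose a transversal $S_1$ and a set $T\subseteq L$ with $|T|\le k_2$ so as to maximize $\w\bigl(L\cap(B(S_1,r_1)\cup T)\bigr)$.

\begin{lemma}\label{lem:dp}
The contracted problem can be solved in polynomial time. A solution of value at least $m'$ is a cover of $(U,k)$.
\end{lemma}
\begin{proof}
For each class $K$ let $L_K=L\cap B(K,r_1)$. These sets are disjoint. The remaining representatives form one more part, with no available center. The objective is a sum over the parts. For a part, $i\in\{0,1\}$, and $j\le k_2$, we find the best value achievable with $i$ centers of its class and at most $j$ members of $T$: try every choice of center and add the heaviest representatives it misses. A knapsack dynamic program with two counters combines the parts.

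If a representative $v$ lies in $B(S_1,r_1)$, then $\chld(v)\subseteq B(S_1,r_1+2r_2)\subseteq B(S_1,3r_1)$. If $v\in T$, then $\chld(v)\subseteq B(T,2r_2)$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Start with $\pi=0$ and repeat the following at most $n^3+1$ times. Run $\HS(U,\pi)$ and solve the contracted problem. If its value is at least $m'$, return the cover. Otherwise replace $\pi$ by $\pi+u$, where $u=\mathbf 1-\w\in\R^U$. If all iterations fail, report infeasibility.

Suppose that $(S_1,S_2)$ witnesses feasibility, and let $\chi\in\{0,1\}^U$ indicate the points in $B(S_1,r_1)\cup B(S_2,r_2)$. Consider a failed iteration. By Fact~\ref{fact:HS}(b), $S_1$ and $T=L\cap B(S_2,r_2)$ form a solution of the contracted problem. Hence $\langle\w,\chi\rangle\le m'-1$. Since $\langle\mathbf 1,\chi\rangle\ge m'$, we get $\langle u,\chi\rangle\ge1$.

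Fact~\ref{fact:HS}(c) says that $\langle u,\pi\rangle\le0$. Also, with $\ell=|U\setminus L|=\sum_{v\in L}(\w_v-1)\le n-1$, we have $\|u\|^2\le\ell^2+\ell\le n^2$. So each failed iteration raises $\langle\pi,\chi\rangle$ by at least $1$ and raises $\|\pi\|^2$ by at most $n^2$. After $J$ failures,
\[
J\le\langle\pi,\chi\rangle\le\|\pi\|\,\|\chi\|\le n\sqrt J\cdot\sqrt n .
\]
Thus $J\le n^3$, and some iteration succeeds.
\end{proof}

\section{Rounding with Two Spare Balls}\label{sec:round}

This section proves Theorem~\ref{thm:round}. Let $(x,x',o)$ be a solution of $\LP(U,k-2)$. We will open large balls, shrink $U$, and modify the solution until $x=0$. Lemma~\ref{lem:one} then finishes the job.

We first decide, once and for all, how each point divides its residual demand between outliers and small balls. Set $\phi_v=\min\{1,o_v/(1-\cov_1(v))\}$ if $\cov_1(v)<1$, and $\phi_v=0$ otherwise. The LP constraints imply
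\begin{equation}\label{eq:inv}
o_v\ge\phi_v\bigl(1-\cov_1(v)\bigr)\quad\text{and}\quad\cov_2(v)\ge(1-\phi_v)\bigl(1-\cov_1(v)\bigr)\qquad\forall v\in U.
\end{equation}
We maintain \eqref{eq:inv} and the nonnegativity of all variables, and $\phi$ never changes. Each center $c$ has two \emph{costs}:
\[
\out(c)=\phi(B_U(c)),\qquad
\sm(c)=\min\bigl\{\xi(X):\ \xi\in\R_{\ge0}^X,\ \xi(B(v,r_2))\ge1-\phi_v\ \ \forall v\in B_U(c)\bigr\}.
\]
They measure the outliers and the small balls needed to replace a large ball at $c$. The costs depend on the current state only through $U$, and they can only decrease as $U$ shrinks. We use two operations.

\begin{itemize}
\item \emph{Deleting mass $\delta\le x_c$ at $c$.} Decrease $x_c$ by $\delta$. Increase $o_v$ by $\delta\phi_v$ for each $v\in B_U(c)$. Add $\delta\xi$ to $x'$, where $\xi$ attains $\sm(c)$.
\item \emph{Opening $c$.} Add $c$ to $S_1$. Set $x$ to zero on $N_U(c)$, and set $x'_f$ to zero whenever $B(f,r_2)$ meets $B_U(c)$. Then remove $B(c,3r_1)$ from $U$.
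\end{itemize}

Deletion preserves \eqref{eq:inv} by the definition of the costs. It raises $o(U)$ by $\delta\,\out(c)$ and $x'(X)$ by $\delta\,\sm(c)$. Opening recovers the same two quantities.

\begin{proposition}\label{prop:open}
Let $\nu=x(N_U(c))$, and evaluate $\nu$ and the costs just before $c$ is opened. Opening $c$ preserves \eqref{eq:inv} and lowers $x(X)$ by $\nu$. It lowers $o(U)$ by at least $(1-\nu)^+\out(c)$ and $x'(X)$ by at least $(1-\nu)^+\sm(c)$.
\end{proposition}
\begin{proof}
By Fact~\ref{fact:absorb}, no ball whose variable is set to zero contains a remaining point. So \eqref{eq:inv} is preserved. For the last two bounds we may assume $\nu<1$. Every $v\in B_U(c)$ has $\cov_1(v)\le\nu$, and therefore $o_v\ge(1-\nu)\phi_v$ and $\cov_2(v)\ge(1-\nu)(1-\phi_v)$. Summing the first inequality gives the bound for $o(U)$. By the second, the part of $x'$ that is set to zero, divided by $1-\nu$, is a feasible $\xi$ in the definition of $\sm(c)$.
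\end{proof}

With a single cost we could always open the most expensive center. With two costs, we maximize $\sm$ among centers of similar $\out$. This loses a few outliers, which a preliminary phase saves in advance.

\medskip\noindent
{\bf Phase I.} Start with $D=0$. While $D<1$ and some center in the support of $x$ has positive $\out$, open a center $c$ in the support with maximum $\out(c)$, and add $(1-\nu)^+$ to $D$.

\medskip\noindent
{\bf Phase II.} While $x\ne0$, perform the following round.
\begin{enumerate}
\item Sort the support of $x$ by non-increasing $\out$. The \emph{block} is the first $\min\{1,x(X)\}$ units of mass in this order, where the last center may contribute only part of its mass.
\item Let $c$ maximize $\sm$ among the centers with positive mass in the block. Let $\nu=x(N_U(c))$, and open $c$.
\item Delete $(1-\nu)^+$ units of what remains of the block, or all of it if less remains.
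\end{enumerate}

Let $A$ be the maximum of $\out$ over the support of $x$ at the end of Phase I, with $A=0$ if the support is empty.

\begin{proposition}\label{prop:phase1}
Phase I ends after at most $n$ openings. At its end, $|S_1|+x(X)\le k$, $x'(X)\le k_2$, and $o(U)\le z-A$.
\end{proposition}
\begin{proof}
An opened center has $B_U(c)\ne\emptyset$, so it belongs to $N_U(c)$ and leaves the support. Each opening raises $|S_1|+x(X)$ by $1-\nu$, and $D<2$ at the end. This gives the first inequality. The second holds since $x'$ never increases. For the third, suppose $A>0$, so that $D\ge1$ at the end. Supports and costs only shrink, so every opened center had $\out(c)\ge A$. By Proposition~\ref{prop:open}, $o(U)$ has dropped by at least $DA\ge A$.
\end{proof}

\begin{proposition}\label{prop:phase2}
Phase II has at most $\lceil x(X)\rceil$ rounds, where $x$ is taken at its start. It does not increase $x'(X)$, and it increases $o(U)$ by at most $A$ in total.
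\end{proposition}
\begin{proof}
If $x(X)\ge1$, at least $1-\nu$ units of the block survive the opening, so the round lowers $x(X)$ by $\nu+(1-\nu)^+\ge1$. If $x(X)<1$, the round removes all of $x$. This bounds the number of rounds.

Let $x^j$, $\out_j$, and $\sm_j$ denote the values at the start of round $j$. Let $c_j$ be the center opened in that round, and let $\delta^j_c$ be the mass deleted at $c$. The total deleted mass is at most the factor $(1-\nu)^+$ of Proposition~\ref{prop:open}, and the opening does not raise any cost. Hence round $j$ raises $x'(X)$ by at most $\sum_c\delta^j_c(\sm_j(c)-\sm_j(c_j))$, which is nonpositive by the choice of $c_j$. In the same way, it raises $o(U)$ by at most
\[
\sum_c\delta^j_c\bigl(\out_j(c)-\out_j(c_j)\bigr)^+=\int_0^AE_j(t)\,dt,
\qquad\text{where}\quad
E_j(t)=\sum_{c:\ \out_j(c_j)<t\le\out_j(c)}\delta^j_c .
\]
It remains to show that $\sum_jE_j(t)\le1$ for every $t$. Let $M_j(t)=x^j(\{c:\out_j(c)\ge t\})$. Since masses and costs only decrease, $M_{j+1}(t)\le M_j(t)-E_j(t)$. Consider the first round $j$ with $E_j(t)>0$, if there is one. In that round $\out_j(c_j)<t$, and $c_j$ has mass in the block. So all the mass counted by $M_j(t)$ comes earlier in the order and lies in the block too. Thus $M_j(t)\le1$, and the terms from round $j$ on sum to at most $1$.
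\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
After both phases, $|S_1|\le k$, $x=0$, $x'(X)\le k_2$, and $o(U)\le z$. Adding the two inequalities in \eqref{eq:inv} shows that $\LP(U,0)$ is feasible for the remaining set $U$. All other points lie in $B(S_1,3r_1)$, so Lemma~\ref{lem:one} completes the cover.

The algorithm needs to store only $U$, $x$, and $\phi$, because Lemma~\ref{lem:one} solves its own LP. The costs are computed from $\phi$, and $x$ changes only through additions and subtractions. So all numbers have polynomial size.
\end{proof}

\section{The Main Algorithm: Proof of Theorem~\ref{thm:main}}\label{sec:main}

The algorithm tries every set $P\subseteq X$ with $|P|\le\min\{18,k_1\}$. It opens large balls at $P$ and sets $U=X\setminus B(P,3r_1)$ and $k=k_1-|P|$. Any cover of $(U,k)$, together with $P$, is a $(3,2)$-solution. There are two cases.

\medskip\noindent
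{\bf Case I: $\LP(U,k-2)$ is feasible.} Theorem~\ref{thm:round} gives a cover of $(U,k)$.

\medskip\noindent
{\bf Case II: $\LP(U,k-2)$ is infeasible.} By Farkas' lemma, we can compute $y\in\R^U_{\ge0}$ and $\theta_1,\theta_2,\theta_3\ge0$ such that, for all $c,f\in X$ and $v\in U$,
\begin{equation}\label{eq:dual}
\begin{gathered}
y(B_U(c))\le\theta_1,\qquad y(B(f,r_2)\cap U)\le\theta_2,\qquad y_v\le\theta_3,\\
y(U)>\theta_1(k-2)+\theta_2k_2+\theta_3z .
\end{gathered}
\end{equation}
If $\theta_1=0$, we discard $P$. Otherwise we scale the certificate so that $\theta_1=1$. Call a center $c$ \emph{tame} if
\[
y(B_U(c))\ge\tfrac23\qquad\text{and}\qquad y\bigl(B_U(c')\setminus B_U(c)\bigr)<\tfrac13\quad\text{for every }c'\in N_U(c).
\]

\begin{proposition}\label{prop:equiv}
Overlap is an equivalence relation on the tame centers.
\end{proposition}
\begin{proof}
It is symmetric, and it is reflexive because $B_U(c)\ne\emptyset$ for tame $c$. Suppose $c,c',c''$ are tame and $c'$ overlaps the other two. The set $B_U(c')$ has weight at least $\frac23$. Less than $\frac13$ of weight lies outside $B_U(c)$, and less than $\frac13$ lies outside $B_U(c'')$. So some point belongs to all three sets.
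\end{proof}

We take the equivalence classes as our classes. They remain free of mutual overlap if $U$ shrinks. For every $H\subseteq X$ with $|H|\le\min\{5,k\}$, we apply Theorem~\ref{thm:sep} to the separated instance
\[
\mathcal I_H=\bigl(U\setminus B(H,r_1),\ k-|H|\bigr)
\]
with these classes. A cover of $\mathcal I_H$, together with large balls at $H$, is a cover of $(U,k)$. This completes the description of the algorithm, which runs in polynomial time. Theorem~\ref{thm:main} follows from the next lemma.

\begin{lemma}\label{lem:structure}
If the input is feasible, there is a set $P$ with $|P|\le\min\{18,k_1\}$ for which either Case~I applies, or every certificate \eqref{eq:dual} has $\theta_1>0$ and leads to a feasible instance $\mathcal I_H$.
\end{lemma}

\begin{proof}
Let $(O_1,O_2)$ be a $(1,1)$-solution, and let $Z$ be the set of points it misses. We construct $P$ step by step, starting from $P=\emptyset$ and $U=X$. Along the way we shrink $O_1$, $O_2$, and $Z$, keeping $Z\subseteq U$ and
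\begin{equation}\label{eq:cover}
U\subseteq B(O_1,r_1)\cup B(O_2,r_2)\cup Z .
\end{equation}
Define the \emph{surpluses} $\sigma_1=k_1-|P|-|O_1|$, $\sigma_2=k_2-|O_2|$, and $\sigma_3=z-|Z|$. They are initially nonnegative. Call a center $c$ \emph{attached} if it overlaps a member of $O_1$. Its \emph{gains} are
\[
g_1(c)=|N_U(c)\cap O_1|-1,\quad
g_2(c)=|\{f\in O_2:B(f,r_2)\cap B_U(c)\ne\emptyset\}|,\quad
g_3(c)=|Z\cap B_U(c)| .
\]
To \emph{absorb} an attached center $c$, add it to $P$, remove from $O_1$ and $O_2$ the centers whose balls meet $B_U(c)$, and then remove $B(c,3r_1)$ from $U$ and from $Z$. This preserves \eqref{eq:cover} by Fact~\ref{fact:absorb}, and it raises each $\sigma_j$ by at least $g_j(c)\ge0$.

For $j=1,2,3$ in turn, absorb six times an attached center of maximum gain $g_j$. Stop early if no center is attached. Then $|P|\le18$, and $|P|\le k_1$ because $\sigma_1\ge0$. From now on, all sets and gains refer to the end of this process. A center that is attached at the end was attached throughout, and its gains never increased. Therefore
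\begin{equation}\label{eq:gain}
6\,g_j(c)\le\sigma_j\qquad\text{for every attached $c$ and $j=1,2,3$.}
\end{equation}

Suppose that Case~II applies to $P$, and take any certificate \eqref{eq:dual}. By \eqref{eq:cover},
\[
y(U)\le\sum_{c^*\in O_1}y(B_U(c^*))+\theta_2(k_2-\sigma_2)+\theta_3(z-\sigma_3).
\]
Combining this with the last inequality of \eqref{eq:dual} and $k=|O_1|+\sigma_1$ gives
\begin{equation}\label{eq:waste}
\sum_{c^*\in O_1}\bigl(\theta_1-y(B_U(c^*))\bigr)+\theta_1\sigma_1+\theta_2\sigma_2+\theta_3\sigma_3<2\theta_1 .
\end{equation}
Every term on the left is nonnegative. So $\theta_1>0$, and we scale it to $1$.

First, $\sigma_1<2$, so \eqref{eq:gain} gives $g_1(c)=0$ for every attached $c$. That is, no center overlaps two members of $O_1$. In particular, two distinct members of $O_1$ do not overlap, since otherwise one of them would overlap both itself and the other.

Next, let $c^*\in O_1$ and $c\in N_U(c^*)$. No other ball of $O_1$ meets $B_U(c)$. By \eqref{eq:cover}, the set $B_U(c)\setminus B_U(c^*)$ is therefore covered by $g_2(c)$ small balls and $g_3(c)$ single points. Using \eqref{eq:gain} and \eqref{eq:waste},
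\[
y\bigl(B_U(c)\setminus B_U(c^*)\bigr)\le\theta_2g_2(c)+\theta_3g_3(c)\le\frac{\theta_2\sigma_2+\theta_3\sigma_3}{6}<\frac13 .
\]

Finally, let $H=\{c^*\in O_1:y(B_U(c^*))<\frac23\}$. Each member of $H$ contributes more than $\frac13$ to \eqref{eq:waste}, so $|H|\le5$. Also $|H|\le|O_1|\le k$. The members of $O_1\setminus H$ are tame, lie in distinct classes, and number at most $k-|H|$. By \eqref{eq:cover}, the pair $(O_1\setminus H,O_2)$ shows that $\mathcal I_H$ is feasible.
\end{proof}

\section{The Lower Bound: Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

We use two known results. A \emph{half} of a set $W$ is a subset of size $|W|/2$. The \emph{density} of $W'\subseteq W$ with respect to a list $\cQ$ of subsets of $W$ is the fraction of the members of $\cQ$ that are contained in $W'$.

\begin{theorem}[Khot's quasi-random PCP~\cite{Kho06}]\label{thm:khot}
For every $\eps>0$ there are an integer $q$, rationals $0<p_0<p_1<1$, and a randomized reduction with the following properties. Given a SAT formula of size $N$, it runs in time $2^{O(N^\eps)}$ and outputs a set $W$ of even size and a list $\cQ$ of subsets of $W$, each of size at most $q$. With probability at least $2/3$,
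\begin{itemize}
\item if the formula is satisfiable, some half of $W$ has density at least $p_1$;
\item if it is unsatisfiable, every half of $W$ has density at most $p_0$.
\end{itemize}
\end{theorem}

Here $W$ is the set of positions of the proof and $\cQ$ lists the query sets of the verifier. Khot's bounds are $p_1=(1-O(1/q))2^{-(q-1)}$ and $p_0=2^{-q}+2^{-20q}$. We use only that $p_1>p_0$.

\begin{theorem}[Dinur, Guruswami, Khot, and Regev~\cite{DGKR05}]\label{thm:dgkr}
For every $h\ge3$ there is a polynomial time reduction from SAT to pairs consisting of a hypergraph, whose edges have size at most $h$, and an integer $t_0\ge1$. If the formula is satisfiable, the hypergraph has a vertex cover of size at most $t_0$. Otherwise every vertex cover has size greater than $(h-2)t_0$.
\end{theorem}

This is the gap form of their factor $h-1-\eps$ hardness, with vertex weights removed by duplication.

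\medskip\noindent
{\bf\em The Construction.}
Fix $\gamma,\alpha_1,\alpha_2$ as in Theorem~\ref{thm:hard}. Fix $\eps>0$ and the constants $q,p_0,p_1$ it determines. Choose an integer $\Lambda$ and then an integer $h\ge3$ so large that
\begin{equation}\label{eq:params}
\frac1\Lambda+q\eta<p_1-p_0,\qquad\text{where}\quad\eta=\frac{\Lambda+2}{h-2}.
\end{equation}
Apply both reductions to the same formula. Let $(V,E)$ be the disjoint union of $|\cQ|$ copies of the hypergraph, and let $t=|\cQ|\,t_0$. Its minimum vertex cover has size at most $t$ in the satisfiable case, and greater than $(h-2)t$ otherwise. Let $\cG$ be the list that contains $\Lambda t_0|W|/2$ copies of each member of $\cQ$. We call its members \emph{groups}. Densities with respect to $\cG$ and $\cQ$ are equal. Set
\[
r_1=1,\qquad r_2=\gamma,\qquad k_1=t|W|/2,\qquad k_2=\lfloor(1-p_1)|\cG|\rfloor,\qquad z=|W||V|+|\cG| ,
\]
and note that $|\cG|=\Lambda k_1$. The space $X$ has three kinds of points:
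\begin{itemize}
\item a \emph{site} $(w,a)$ for every $w\in W$ and $a\in V$;
\item a \emph{hub} for every group $g\in\cG$;
\item $z+1$ \emph{clients} of type $(g,w,e)$, for every $g\in\cG$, $w\in g$, and $e\in E$.
\end{itemize}
Join each client of type $(g,w,e)$ to the hub of $g$ by an edge of length $\gamma$, and to each site $(w,a)$ with $a\in e$ by an edge of length $1$. Let $d$ be the shortest path distance in this graph, truncated at $3$. Finally let $m=|X|-z$, which is the number of clients.

\begin{proposition}\label{prop:yes}
If some half of $W$ has density at least $p_1$ and $(V,E)$ has a vertex cover of size at most $t$, then the instance is feasible.
\end{proposition}
\begin{proof}
Let $W^*$ be the half and $C$ the vertex cover. Open large balls at the at most $k_1$ sites in $W^*\times C$. They cover all clients of every group contained in $W^*$. There are at most $k_2$ other groups, and we open a small ball at the hub of each. All clients are now covered.
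\end{proof}

For the converse, consider an $(\alpha_1,\alpha_2)$-solution. Its small balls have radius less than $2$. Since $\frac12\le\gamma<1$, all its balls have radius less than $1+2\gamma<3$. A ball centered at the hub or at a client of a group $g$ \emph{touches} $g$. A ball centered at a site \emph{marks} that site. A large ball centered at a client \emph{marks} the at most $h$ sites adjacent to that client.

\begin{proposition}\label{prop:local}
If a client $v$ of type $(g,w,e)$ is covered and $g$ is not touched, then $(w,a)$ is marked for some $a\in e$.
\end{proposition}
\begin{proof}
Let $c$ be the center of a ball that covers $v$, and take a shortest path from $c$ to $v$. Its length is less than $1+2\gamma$, and it alternates between clients and non-clients.

Suppose $c$ is a site. The first edge has length $1$ and ends at a client. Reaching any further client would add at least $2\gamma$. So $v$ is adjacent to $c$, which is marked.

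Otherwise $c$ is the hub or a client of a group other than $g$. Removing the sites disconnects the groups from one another, so the path passes through a site and has two edges of length $1$. In particular the ball is large. A third edge would make the length at least $2+\gamma>1+2\gamma$. Hence $c$ is a client, and it shares with $v$ an adjacent site, which is marked.
\end{proof}

\begin{proposition}\label{prop:no}
If every half of $W$ has density at most $p_0$ and every vertex cover of $(V,E)$ has size greater than $(h-2)t$, then there is no $(\alpha_1,\alpha_2)$-solution.
\end{proposition}
\begin{proof}
Suppose there is one. It misses at most $z$ points, so it covers a client of every type. Let $W'$ be the union of the untouched groups. Each ball touches at most one group, so the density of $W'$ is at least
\[
1-\frac{k_1+k_2}{|\cG|}\ge p_1-\frac1\Lambda .
\]
By Proposition~\ref{prop:local}, for each $w\in W'$ the set $\{a\in V:(w,a)\text{ is marked}\}$ is a vertex cover. The total number of marked sites is at most $hk_1+k_2\le(h+\Lambda)k_1$. Therefore
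\[
|W'|\le\frac{(h+\Lambda)k_1}{(h-2)t}=(1+\eta)\frac{|W|}2 .
\]
If $|W'|\le|W|/2$, extend $W'$ to a half of $W$. Otherwise, choose a uniformly random subset of $W'$ of size $|W|/2$. It omits each element of $W'$ with probability at most $\eta$, so it retains each group inside $W'$ with probability at least $1-q\eta$. In both cases some half has density at least $p_1-1/\Lambda-q\eta$. By \eqref{eq:params} this exceeds $p_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The instance is built in time $2^{O(N^\eps)}$. Run an $(\alpha_1,\alpha_2)$-approximation on it, and accept if its centers form an $(\alpha_1,\alpha_2)$-solution. By Propositions~\ref{prop:yes} and~\ref{prop:no}, this decides satisfiability with probability at least $2/3$ in time $2^{O(N^\eps)}$. Since $\eps>0$ was arbitrary, \eqref{eq:hyp} fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
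(a) For $(3-\eps,2)$, apply Theorem~\ref{thm:hard} with $\gamma$ close to $1$. For $(3,2-\eps)$, setting $k_1=0$ and $m=n$ gives the $k$-center problem, which is NP-hard to approximate within $2-\eps$~\cite{HN79}.

(b) At $\gamma_0=(\sqrt{17}-1)/4$ we have $1+2\gamma_0=2/\gamma_0=(1+\sqrt{17})/2$. Apply Theorem~\ref{thm:hard} with a rational $\gamma$ close to $\gamma_0$. Distinct points of our instance are at positive distance, so the $z$ outliers can be replaced by $z$ balls of radius $r_3=0$.

(c) For $\gamma\ge\gamma_0$ we have $2/\gamma\le1+2\gamma$, so Theorem~\ref{thm:hard} excludes every factor below $2/\gamma$. Conversely, a feasible instance stays feasible if all $k_1+k_2$ balls are given radius $r_1$. The $2$-approximation for robust $k$-center~\cite{CGK20,HPST17} then returns $k_1+k_2$ balls of radius $2r_1=(2/\gamma)r_2$, and any $k_2$ of them can serve as the small balls.
\end{proof}

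\begin{thebibliography}{CKMN01}
\small

\bibitem[BFM24]{BFM24}
S.~Bandyapadhyay, Z.~Friggstad, and R.~Mousavi.
Parameterized approximation algorithms for $k$-center clustering and variants. arXiv:2112.10195.

\bibitem[BP26]{BP26}
J.~Blauth and S.~Pr\"u\ss ner.
Nearly optimal dilation for non-uniform $k$-center with constant-factor budget violation. arXiv:2611.17100, 2026.

\bibitem[CGK20]{CGK20}
D.~Chakrabarty, P.~Goyal, and R.~Krishnaswamy.
The non-uniform $k$-center problem. \emph{ACM Trans.\ Algorithms}, 16(4):46, 2020.

\bibitem[CKMN01]{CKMN01}
M.~Charikar, S.~Khuller, D.~M. Mount, and G.~Narasimhan.
Algorithms for facility location problems with outliers. In \emph{SODA}, 2001.

\bibitem[CN21]{CN21}
D.~Chakrabarty and M.~Negahbani.
Robust $k$-center with two types of radii. In \emph{IPCO}, 2021. arXiv:2102.11435.

\bibitem[DGKR05]{DGKR05}
I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev.
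A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM J.\ Comput.}, 34(5):1129--1146, 2005.

\bibitem[FL81]{FL81}
W.~Fernandez de la Vega and G.~S. Lueker.
Bin packing can be solved within $1+\eps$ in linear time. \emph{Combinatorica}, 1(4):349--355, 1981.

\bibitem[HN79]{HN79}
W.-L. Hsu and G.~L. Nemhauser.
Easy and hard bottleneck location problems. \emph{Discrete Appl.\ Math.}, 1(3):209--215, 1979.

\bibitem[HPST17]{HPST17}
D.~G. Harris, T.~Pensyl, A.~Srinivasan, and K.~Trinh.
A lottery model for center-type problems with outliers. In \emph{APPROX}, 2017.

\bibitem[HS85]{HS85}
D.~S. Hochbaum and D.~B. Shmoys.
A best possible heuristic for the $k$-center problem. \emph{Math.\ Oper.\ Res.}, 10(2):180--184, 1985.

\bibitem[ILP26]{ILP26}
T.~Inamdar, W.~Lochet, and F.~Panolan.
Work on non-uniform $k$-center with a constant number of radii, 2026. Cited from~\cite[Section~1.3]{BP26}.

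\bibitem[IV22]{IV22}
T.~Inamdar and K.~Varadarajan.
Non-uniform $k$-center and greedy clustering. In \emph{SWAT}, 2022. arXiv:2111.06362.

\bibitem[JRSS22]{JRSS22}
X.~Jia, L.~Rohwedder, K.~Sheth, and O.~Svensson.
Towards non-uniform $k$-center with constant types of radii. In \emph{SOSA}, 2022. arXiv:2110.02688.

\bibitem[JSS20]{JSS20}
X.~Jia, K.~Sheth, and O.~Svensson.
Fair colorful $k$-center clustering. In \emph{IPCO}, 2020.

\bibitem[Kho06]{Kho06}
S.~Khot.
Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and bipartite clique. \emph{SIAM J.\ Comput.}, 36(4):1025--1071, 2006.

\bibitem[Nov62]{Nov62}
A.~B.~J. Novikoff.
On convergence proofs on perceptrons. In \emph{Symposium on the Mathematical Theory of Automata}, 1962.

\end{thebibliography}
\end{document}
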